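# Noisy encoding and decoding of an unknown qubit for the Haah code and all three-dimensional translation-invariant topological CSS codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to encode an unknown qubit into any translation-invariant topological CSS code on a two- or three-dimensional torus, store it, and decode it with fidelity $1-\mathcal O(p)$ in the limit of large code size. Here $p$ is the strength of circuit-level noise. The procedure consists of preparing a product state, measuring the checks of the code, and measuring single qubits. It needs no postselection and no auxiliary code, and the classical processing takes polynomial time. The result covers the Haah cubic code of every size, which solves a problem left open by Łodyga, Mazurek, Grudka and Horodecki. In higher dimensions it holds whenever the torus of side $L$ carries $o(L^2)$ logical qubits. The main step is a geometric theorem: one fixed ordering of the qubits yields, for all these codes, logical operators that cross at a single qubit and separate linearly away from a bounded number of points.

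## I. Introduction

A quantum memory has to accept an unknown state and later return it. At both ends the state sits on a bare qubit, so if components fail with probability $p$, an error of order $p$ is unavoidable. The aim is to keep the error at this order as the code grows.

For the surface code one can enlarge the lattice gradually [1]. One can also prepare two regions in the states $|0\rangle$ and $|+\rangle$, place the input where they meet, and measure all checks at once [2]. Łodyga, Mazurek, Grudka and Horodecki [3] extended the second method to arbitrary CSS codes in the absence of noise. With noise, they derived fidelity $1-\mathcal O(p)$ for a subsystem surface code and indicated the same for two other surface codes. Their model neglects the back-action of the measuring circuits. For the cubic code of Haah [4] they gave a noiseless scheme that uses a line of Bell pairs, and they left the noisy case open.

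The task is now usually called state injection. For the surface code it has been studied with circuit-level noise [5] and with local decoders [6]. For general low-density parity-check codes, states can be transferred by code surgery with auxiliary systems [7], and there are fault-tolerant interfaces that do not respect a fixed geometry [8]. Golowich and Guruswami [9] inject many qubits with constant overhead into codes designed for that purpose. The work closest to ours is that of Liu et al. [10], who inject several states in place into any CSS code. They optimize the preparation pattern by integer programming, use postselection, and evaluate the error for particular finite codes.

To our knowledge, no size-independent error bound was known for in-place encoding into the Haah code, or into three-dimensional codes in general. In two dimensions, translation-invariant topological codes have string logical operators [11], and two strings can be made to cross at a point. The Haah code has no strings. Its planar logical operators meet along a line of length $L$, and every point of that line is a possible source of error. Gaussian elimination always reduces the overlap to one qubit, but in general it does not keep the operators from running next to each other.

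In this paper we remove this obstacle. We order the qubits by a weighted $\ell^1$ distance from a point. All qubits before a certain position are prepared in $|0\rangle$, and all qubits after it in $|+\rangle$. For every translation-invariant topological CSS code in dimension $D\le3$, we prove that encoding, $T$ rounds of storage and decoding fail with probability

$$P_{\rm fail}\le Cp+TL^D(Cp)^{\gamma L^{\eta}}. \tag{1}$$

The constants $C,\gamma>0$ do not depend on $L$ or $T$. A polynomial-time decoder achieves $\eta=1/5$, and a minimum-weight decoder achieves $\eta=1$. The same bound holds in any dimension if the number of logical qubits is $o(L^2)$.

Section II gives the procedure and proves the geometric theorem under an algebraic condition. Section III verifies that condition for the codes just listed. Section IV proves (1), and Section V contains conclusions.

## II. Encoding/decoding procedure in the noiseless case

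### A. The procedure for an ordered set of qubits

*CSS codes.* We identify an $X$-type or $Z$-type Pauli operator with its support, viewed as a binary vector. Operators of opposite types commute exactly when their overlap is even. The measured generators are called *checks*. A $Z$-*stabilizer* is a finite product of $Z$-checks, and likewise for $X$.

Let the qubits be totally ordered. The highest qubit of a nonzero vector is its *top*, and the lowest is its *bottom*. Let $Q_Z$ be the set of tops of $Z$-stabilizers and $Q_X$ the set of bottoms of $X$-stabilizers. The next lemma is an ordered version of the standard form of a stabilizer code [12].

**Lemma 1.** *In a CSS code with $k$ logical qubits, $Q_X$ and $Q_Z$ are disjoint, and exactly $k$ qubits $q_1<\dots<q_k$ belong to neither. There are logical operators $z_l$ of type $Z$ and $x_l$ of type $X$ such that*

- *$z_l\subseteq Q_X\cup\{q_l\}$, and the top of $z_l$ is $q_l$;*
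- *$x_l\subseteq Q_Z\cup\{q_l\}$, and the bottom of $x_l$ is $q_l$.*

*In particular, $z_l\cap x_{l'}$ equals $\{q_l\}$ for $l=l'$ and is empty otherwise.*

*Proof.* A vector with top $i$ and a vector with bottom $i$ overlap only in $i$. Stabilizers commute, so $Q_X\cap Q_Z=\emptyset$. By Gaussian elimination, the $X$-stabilizers have a basis $\{s_i:i\in Q_X\}$ in which $s_i$ has bottom $i$ and contains no other element of $Q_X$. The $Z$-stabilizers have an analogous basis indexed by $Q_Z$. Hence $k$ qubits remain.

Put $z_l=\{q_l\}\cup\{i\in Q_X:q_l\in s_i\}$. This vector has even overlap with every $s_i$, and its top is $q_l$. The construction of $x_l$ is symmetric. ∎

Fix any $j\in\{1,\dots,k\}$ and write

$$q=q_j,\qquad A_0=\{i:i<q\},\qquad A_+=\{i:i>q\}.$$

*Encoding procedure.* Place the unknown state $|\psi\rangle$ on $q$. Prepare the qubits of $A_0$ in $|0\rangle$ and those of $A_+$ in $|+\rangle$. Then measure all checks, and repeat this for $T\ge1$ rounds.

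*Decoding procedure.* Measure $Z$ on each qubit of $A_0$ and $X$ on each qubit of $A_+$. Apply $X$ to $q$ if the outcomes on $z_j\setminus\{q\}$ have odd parity. Apply $Z$ to $q$ if the outcomes on $x_j\setminus\{q\}$ have odd parity.

To see that this returns $|\psi\rangle$, consider the qubit subsystem defined by $z_j$ and $x_j$. When the qubits of $A_0$ and $A_+$ have definite $Z$ and $X$ values respectively, these operators act as $\pm Z_q$ and $\pm X_q$. The signs are the two parities above. Both are initially positive, so the subsystem starts in $|\psi\rangle$. Every measured operator commutes with $z_j$ and $x_j$, so the subsystem is never disturbed. The last step removes the signs.

The other logical qubits are also in known states, because $z_l\subseteq A_0$ for $l<j$ and $x_l\subseteq A_+$ for $l>j$. The measured syndrome can be reset by $X$ operators on $Q_Z$ and $Z$ operators on $Q_X$, and these commute with all $z_l$ and $x_l$. Up to this known Pauli operator, which need not be applied, encoding therefore produces the logical state

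$$|0\rangle^{\otimes(j-1)}\otimes|\psi\rangle\otimes|+\rangle^{\otimes(k-j)}. \tag{2}$$

### B. Choice of the order

*Code structure.* Place $m$ qubits $(y,a)$, $a=1,\dots,m$, on each site $y\in\mathbb Z^D$, where $D\ge2$. Distances $d$ are taken in the maximum norm. The checks are all translates of finitely many operators, each of diameter at most $r$, where $r\ge1$. The finite code is obtained on the torus $(\mathbb Z/L\mathbb Z)^D$, and it has $k(L)$ logical qubits.

We use the polynomial notation of [13]. Let $R=\mathbb F_2[t_1^{\pm1},\dots,t_D^{\pm1}]$, where $t_\mu$ is the unit translation in direction $\mu$. Finitely supported $Z$-operators form the module $R^m$. The columns of a matrix $\partial_2$ are the $Z$-checks, and a matrix $\partial_1$ maps a $Z$-operator to the set of $X$-checks it violates. The code is *topological* if

$$\ker\partial_1=\operatorname{im}\partial_2,\qquad \ker\partial_2^\dagger=\operatorname{im}\partial_1^\dagger, \tag{3}$$

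where $\dagger$ is transposition combined with $t_\mu\mapsto t_\mu^{-1}$. In words, on the infinite lattice every finitely supported Pauli operator that commutes with all checks is a stabilizer, up to a phase. We assume (3) throughout.

In the rest of this section we also assume the following condition. Section III shows that it is automatic for $D\le3$.

**Condition (P).** For each pair $\mu\ne\nu$ there are a nonzero Laurent polynomial $P$ in $t_\mu,t_\nu$ alone and matrices $U,V$ over $R$ such that

$$P\cdot\mathbb 1=\partial_2U+V\partial_1. \tag{4}$$

*Height of a qubit.* Let $\alpha_1,\alpha_2,\alpha_3,\ldots=\sqrt2,\sqrt3,\sqrt5,\ldots$ be the square roots of the primes. Let $\|s\|$ be the distance from $s$ to $L\mathbb Z$. We order the qubits by

$$h(y,a)=a+h_0(y),\qquad h_0(y)=\sum_{\mu=1}^D\alpha_\mu\left\|y_\mu-\tfrac14\right\|. \tag{5}$$

The numbers $1,\alpha_1,\dots,\alpha_D$ are linearly independent over $\mathbb Q$, and the rational number $\|y_\mu-\frac14\|$ determines the integer $y_\mu$ modulo $L$. So all heights are distinct. With $\lambda=\sum_\mu\alpha_\mu$ we have

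$$|h(i)-h(i')|\le m+\lambda\, d(i,i'). \tag{6}$$

In three dimensions $A_0$ is essentially a stretched octahedron, which may wrap around the torus.

**Theorem 2.** *Let the code satisfy (P), and use the order (5). There are constants $K$ and $\rho$, depending only on the code, with the following property. For every $L>4\rho$ and every $j$ there is a set $\Omega$ of at most $D2^D$ points of the real torus such that*

$$\begin{aligned}
d(i,\Omega)&\le K\,[1+d(i,A_0^c)] &&\text{for } i\in z_1\cup\dots\cup z_j,\\
d(i,\Omega)&\le K\,[1+d(i,A_+^c)] &&\text{for } i\in x_j\cup\dots\cup x_k.
\end{aligned} \tag{7}$$

Thus $z_j$ is surrounded by qubits in $|0\rangle$, and $x_j$ by qubits in $|+\rangle$, to a depth that grows linearly with the distance from $\Omega$.

### C. Proof of Theorem 2

A *witness* for a qubit $i$ is a $Z$-stabilizer with top $i$ or an $X$-stabilizer with bottom $i$. We will show that every qubit away from a few lines has a witness of bounded size. The viewpoint comes from discrete Morse theory and persistent homology [14,15]. Lemma 3 is a leading-term count of the kind used for Gröbner bases. Lowering heights by means of a polynomial with a unique leading term is an idea familiar from Bieri and Strebel [16].

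**Lemma 3.** *Let $G\cong\mathbb Z^s$ act freely on a totally ordered set of qubits, preserving the order and with finitely many orbits. Let $\mathcal X$ be a $G$-invariant space of finitely supported vectors. Let $\mathcal X^\perp$ consist of the finitely supported vectors orthogonal to $\mathcal X$. Then every qubit is the bottom of a vector in $\mathcal X$ or the top of a vector in $\mathcal X^\perp$.*

*Proof.* If there are $M$ orbits, the finitely supported vectors form a free module of rank $M$ over the domain $\mathbb F_2[G]$. For any submodule $\mathcal N$, the tops of its vectors fill a union of orbits. Restriction to these orbits is injective on $\mathcal N$, so there are at least $\operatorname{rank}\mathcal N$ of them. The same holds for bottoms.

The module $\mathcal X^\perp$ is defined by the linear equations $v^\dagger w=0$ for $v\in\mathcal X$, so its rank is $M-\operatorname{rank}\mathcal X$. By orthogonality, no top of $\mathcal X^\perp$ is a bottom of $\mathcal X$. The two disjoint families of orbits therefore cover all $M$ orbits. ∎

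Each summand of $h_0$ is linear except at its two *folds*, $y_\mu=\frac14$ and $y_\mu=\frac14+\frac L2$. To describe $h$ near a given site we use the following *local models* on the infinite lattice:

$$H(y,a)=a+\sum_{\mu\notin I}\pm\alpha_\mu y_\mu+\sum_{\mu\in I}\pm\alpha_\mu|y_\mu-\theta_\mu|. \tag{8}$$

Here the signs are arbitrary, $\theta_\mu\in\{\frac14,\frac34\}$ and $|I|\le D-2$. There are finitely many models. Each takes distinct values on distinct qubits and obeys (6). The group $G$ of translations in the directions outside $I$ changes $H$ by constants, so it preserves the order.

**Lemma 4.** *There are $\rho,\varepsilon>0$ such that, in every local model, every qubit $i$ has a witness that lies within distance $\rho$ of $i$ and whose other qubits differ from $i$ in height by at least $\varepsilon$.*

*Proof.* We use induction on $|I|$. For $I=\emptyset$, apply Lemma 3 to the space $\mathcal X$ of all $X$-stabilizers. By (3), $\mathcal X^\perp$ is the space of $Z$-stabilizers, so every qubit has a witness. We choose one for each orbit and translate it, which gives uniform constants.

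Now let $I\neq\emptyset$, and let $\rho',\varepsilon'$ serve for all models with fewer folds. Write $|y|_I=\max_{\mu\in I}|y_\mu|$. If $|y|_I>\rho'+1$, then within distance $\rho'$ of $y$ the function $H$ agrees, up to a constant, with a model with fewer folds. Each qubit at such a site therefore has a witness with constants $\rho',\varepsilon'$. We fix one and call it the *short witness* of that qubit.

The remaining qubits form finitely many $G$-orbits. It suffices to find some witness, of any size, for each such qubit $i_0$.

Choose (4) with two directions outside $I$. After multiplying (4) by a monomial, we may assume that $P$ is $1$ plus a sum of translations that strictly lower $H$. Let $r'$ bound the distance between any qubit of an $X$-check and any qubit of the image of that check under $V$. Put $\Delta=m+\lambda r'$ and take an integer

$$N>1+r+\rho'(2+\Delta/\varepsilon').$$

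Call a qubit *high* if its height is at least $H(i_0)-\Delta$. Define the sets of qubits

$$\Sigma=\{|y|_I\le4N\},\qquad Y=\{N\le|y|_I\le3N\}.$$

Apply Lemma 3 on $\Sigma$, with $\mathcal X$ the space of $X$-stabilizers supported in $\Sigma$. If $i_0$ is the bottom of one of them, we are done. Otherwise there is a finite vector $w\subseteq\Sigma$ that is orthogonal to $\mathcal X$ and has top $i_0$. It may violate checks that leave $\Sigma$. We turn it into a stabilizer in three steps.

*Step 1.* Consider the high qubits of $w\cap Y$ whose short witness has type $Z$, and add all their short witnesses to $w$. This lowers the greatest height of such a qubit by at least $\varepsilon'$, so after finitely many repetitions none is left. The vector $w$ is still supported in $\Sigma$ and orthogonal to $\mathcal X$. Its top is still $i_0$, because $i_0\notin Y$ and every added witness lies below $i_0$.

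*Step 2.* We claim that $w$ now has no high qubit with $2N-r\le|y|_I\le2N$. Every high qubit of $w\cap Y$ is the bottom of its short witness, which belongs to $\mathcal X$. The vector $w$ has even overlap with this witness. So $w$ contains another qubit at distance at most $\rho'$ that is higher by at least $\varepsilon'$.

Starting from a high qubit with $2N-r\le|y|_I\le2N$, the choice of $N$ lets us make $\lfloor\Delta/\varepsilon'\rfloor+1$ such moves inside $Y$. We would reach a qubit of $w$ above $i_0$, which is impossible.

*Step 3.* Let $w'$ be the restriction of $w$ to $|y|_I\le2N$. An $X$-check violated by $w'$ lies in $\Sigma$ and hence is orthogonal to $w$. It must therefore meet both $w'$ and $w\setminus w'$. So it contains a qubit of $w$ with $2N-r\le|y|_I\le2N$, and by Step 2 this qubit has height below $H(i_0)-\Delta$. By the choice of $\Delta$, all qubits of $V\partial_1w'$ lie below $i_0$.

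The vector $Pw'$ has top $i_0$. By (4),

$$\partial_2Uw'=Pw'+V\partial_1w'$$

is then a $Z$-stabilizer with top $i_0$. ∎

*Proof of Theorem 2.* Take $\rho,\varepsilon$ from Lemma 4 and let $L>4\rho$. Let $E$ be the set of points of the real torus at which at least $D-1$ coordinates lie at folds. It is a union of $D2^{D-1}$ circles.

If $d(i,E)>\rho$, at most $D-2$ coordinates of $i$ are within $\rho$ of a fold. On the ball of radius $\rho$ around $i$, the function $h$ is then a translate of a local model plus a constant. The witness from Lemma 4 projects injectively to the torus and is a witness there.

Put $h_*=h(q)$, and let $i\in z_l$ with $l\le j$. Suppose that $d(i,E)>\rho$. By Lemma 1 we have $i\notin Q_Z$, so the witness of $i$ has type $X$. Since $z_l$ commutes with it, $z_l$ contains another qubit at distance at most $\rho$ that is higher by at least $\varepsilon$. We repeat this move until we come within distance $\rho$ of $E$. All qubits of $z_l$ have height at most $h_*$, so for every $i\in z_l$,

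$$d(i,E)\le\rho+\frac\rho\varepsilon\,[h_*-h(i)]. \tag{9}$$

The folds divide $E$ into $D2^D$ segments. On each of them $h_0$ is linear, with slope at least $1$ in absolute value. Let $\Omega$ contain the point of each segment at which $|h_0-h_*|$ is smallest. Then $d(u,\Omega)\le|h_0(u)-h_*|$ for every $u\in E$. Taking $u$ closest to $i$ gives

$$d(i,\Omega)\le(1+\lambda)\,d(i,E)+m+h_*-h(i). \tag{10}$$

Every qubit outside $A_0$ has height at least $h_*$, so (6) gives $h_*-h(i)\le m+\lambda\,d(i,A_0^c)$. Together with (9) and (10), this proves the first line of (7).

For the second line, $x_l$ avoids $Q_X$, so the witnesses of its qubits have type $Z$. The same argument applies with descending moves. ∎

The witnesses and the polynomials $P$ appear only in the proof. Setting up the procedure requires just the Gaussian elimination of Lemma 1.

## III. Examples

### A. All codes in two and three dimensions

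**Lemma 5.** *For $D\le3$, the equalities (3) imply (P).*

*Proof.* Fix $\mu\ne\nu$, and obtain $R'$ from $R$ by inverting all nonzero polynomials in $t_\mu,t_\nu$. Then $R'$ is a field or a Laurent polynomial ring in one variable over a field. In both cases it is a principal ideal domain. Localization is exact, so over $R'$ we have $\ker\partial_1=\operatorname{im}\partial_2$ and $\ker\partial_2^{\mathsf T}=\operatorname{im}\partial_1^{\mathsf T}$.

Over a principal ideal domain the image of $\partial_1$ is free, so there is a projection $\pi$ onto $\ker\partial_1$. Its columns lie in $\operatorname{im}\partial_2$, so $\pi=\partial_2U$. Since $(\mathbb 1-\pi)\partial_2=0$, the rows of $\mathbb 1-\pi$ are combinations of the rows of $\partial_1$, so $\mathbb 1-\pi=V\partial_1$. Adding these identities and clearing denominators gives (4). ∎

This covers, for instance, the X-cube model [17] and bivariate bicycle codes [18] with a fixed pair of coprime polynomials.

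### B. Haah code

*Code structure.* Here $D=3$ and $m=2$. Up to the labelling of qubits [13],

$$\partial_2=\binom gf,\qquad\partial_1=(f\;\;g),$$

$$f=1+t_1+t_2+t_3,\qquad g=1+t_1t_2+t_2t_3+t_3t_1.$$

The polynomials $f$ and $g$ are coprime, which gives (3). The product of all checks of either type is the identity, so $k(L)\ge2$ for every $L$. In (4) one can take

$$P=g+(t_1+t_2)f=1+t_1+t_2+t_1^2+t_1t_2+t_2^2$$

and its images under permutations of the variables.

*Encoding and decoding.* Sort the $2L^3$ qubits by (5). For $j=1$, the input goes on the first qubit at which an initial segment of the list supports a nontrivial logical $Z$ operator. The earlier qubits are prepared and finally measured in the $Z$ basis, and the later ones in the $X$ basis. The scheme of [3] has a line of crossings and uses $(L-1)/2$ Bell pairs. Here there is one crossing, no Bell pair, and at most 24 points near which the logical operators approach each other.

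### C. Higher dimensions

**Lemma 6.** *In any dimension, $k(L)=o(L^2)$ implies (P).*

*Proof.* The matrices of the form $\partial_2U+V\partial_1$ make up an $R$-module $\mathcal M$. It is closed under products because $\partial_1\partial_2=0$. Let $J$ be the ideal of all $P\in R$ with $P\cdot\mathbb 1\in\mathcal M$. For $\omega\in(\overline{\mathbb F}_2^{\,\times})^D$ put

$$k_\omega=m-\operatorname{rank}\partial_1(\omega)-\operatorname{rank}\partial_2(\omega)\ge0.$$

Suppose that $k_\omega=0$. The argument of Lemma 5 then solves $\mathbb 1=\partial_2(\omega)U_0+V_0\partial_1(\omega)$ over the finite field generated by $\omega$. This field is a quotient of $R$, so the solution lifts to some $M\in\mathcal M$ with $M(\omega)=\mathbb 1$. By the Cayley–Hamilton theorem $\det M\in J$, and $\det M(\omega)=1$. Hence $k_\omega\ge1$ at every common zero of $J$.

If (P) fails, a Laurent polynomial ring in two variables embeds in $R/J$. The zero set of $J$ then has a component of dimension $\delta\ge2$. By the Lang–Weil estimate [19], a geometrically irreducible variety of dimension $\delta$ has $(1+o(1))Q^\delta$ points over large extensions $\mathbb F_Q$ of its field of definition. So for infinitely many powers $Q$ of two, $J$ has at least $Q^2/2$ zeros in $(\mathbb F_Q^\times)^D$.

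For $L=Q-1$, the Fourier transform over $\mathbb F_Q$ diagonalizes the translations of the torus. Therefore

$$k(L)=\sum_{\omega\in(\mathbb F_Q^\times)^D}k_\omega\ge L^2/2$$

for infinitely many $L$, contrary to the assumption. ∎

In particular, (P) holds for the toric codes in every dimension.

## IV. Encoding/decoding procedure with noise

*Noise model.* Each round of checks is measured by a Clifford circuit of bounded depth, with gates of bounded range and a bounded number of ancillas per site. The ancillas are reset in every round. Any preparation, gate, waiting step or measurement may be faulty. A fault applies an arbitrary Pauli error to the qubits involved or flips a measurement outcome. We assume only that any $s$ given locations are all faulty with probability at most $p^s$. Faults may thus be correlated, and may spread from ancillas to data. Classical processing is ideal.

We run the procedure of Section II, and let a decoder adjust the two parities before the last step. For each pattern of faults and outcomes, the output is the input multiplied by a Pauli operator. Let $P_{\rm fail}$ be the probability that this operator is nontrivial. The entanglement fidelity is at least $1-P_{\rm fail}$.

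**Theorem 7.** *Consider a translation-invariant topological CSS code that satisfies (P), in particular any such code with $D\le3$ or with $k(L)=o(L^2)$. There are $C,\gamma>0$, depending only on the code and the bounds on the circuit, such that*

$$P_{\rm fail}\le Cp+TL^D(Cp)^{\gamma L^\eta}$$

*for all $p$, all $T\ge1$, all $L$ and all $1\le j\le k(L)$. One can take $\eta=1/5$ with a decoder whose running time is polynomial in $L$ and $T$, and $\eta=1$ with a minimum-weight decoder.*

*If the decoding procedure is replaced by one ideal round of check measurements, the same bound applies to the probability of not obtaining the entire logical state (2), up to a known Pauli operator.*

We treat bit flips. Phase flips are treated identically, using the second line of (7). A fault in the last operation on $q$ adds at most $p$. We may assume that $p$ is below any fixed constant, since the bound is trivial when $Cp\ge1$.

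### A. Location of dangerous errors

Propagate each fault to the end of its round. The bit-flip part of the noise is then described by data errors $e_\tau$ and by flips $\phi_{c,\tau}$ of the outcome of the $Z$-check $c$ in round $\tau$. The error $e_\tau$ occurs just before round $\tau$, and $\tau=T+1$ stands for the final readout. Set $\phi_{c,0}=\phi_{c,T+1}=0$ and define

$$\delta_{c,\tau}=c\cdot e_\tau+\phi_{c,\tau}+\phi_{c,\tau-1},\qquad1\le\tau\le T+1. \tag{11}$$

For $2\le\tau\le T$, this bit is the observed change in the outcome of $c$. If $c\subseteq A_0$, it is also observed at $\tau=1$ and $\tau=T+1$, because the preparation and the readout determine the value of $c$. An observed bit equal to $1$ is called a *defect*. With an ideal last round, all bits at $\tau=T+1$ are observed, and everything below remains valid.

An error $w=(e,\phi)$ is *dangerous* if it has no defects and $z_l\cdot\sum_\tau e_\tau=1$ for some $l\le j$. The decoder produces an estimate $\hat w$ and corrects the parities as if $\hat w$ had occurred. It succeeds if $w+\hat w$ is a sum of defect-free errors, none of which is dangerous.

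Place each check at the site of one of its qubits. Errors and defects then live on the spacetime lattice $(\mathbb Z/L\mathbb Z)^D\times\{1,\dots,T+1\}$, again with the maximum norm. The defects of an error lie within distance $r$ of it.

Assign each circuit location to a nearby spacetime point, with at most $\beta$ locations per point. Let $F_0$ be the set of points that carry a fault. Then

$$\Pr[S\subseteq F_0]\le(\beta p)^{|S|}. \tag{12}$$

The circuit is local and has bounded depth. Hence, for a constant integer $r_0\ge\max(r,\rho)$, we can write $w=\sum_{u\in F_0}w_u$ with $w_u$ supported within distance $r_0$ of $u$.

**Lemma 8.** *For $r_0\le s\le L/8$ there is a set $W_s$ of at most $C_1s^{D+1}$ spacetime points with the following property. If a dangerous error is supported within distance $s$ of a point $u$, then $u\in W_s$. The constant $C_1$ does not depend on $L$, $T$, $j$ or $s$.*

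*Proof.* Let $\bar e=\sum_\tau e_\tau$. Suppose that $\bar e$ commutes with all $Z$-checks. Since $2s+2r<L$, it lifts to an operator on the infinite lattice with the same property. By (3) it is a stabilizer, which contradicts $z_l\cdot\bar e=1$.

So some check $c$ has $c\cdot\bar e=1$. Summing (11) over $\tau$ shows that $\delta_{c,\tau}=1$ for some $\tau$. This bit must be unobserved, so $c\not\subseteq A_0$ and $\tau\in\{1,T+1\}$. It follows that the time coordinate of $u$ is within $s+1$ of $1$ or $T+1$. It also follows that the error comes within spatial distance $r$ of $A_0^c$.

The error also touches a qubit $i\in z_l$, and so $d(i,A_0^c)\le2s+r\le3s$. By Theorem 2, the spatial distance from $u$ to $\Omega$ is at most $s+K(1+3s)$. We can therefore take for $W_s$ the set of points within distance $(2+4K)s$ of $\Omega\times\{1,T+1\}$. ∎

### B. Polynomial-time decoder

We adapt the clustering decoder of Bravyi and Haah [20], with a sparsity argument of the type introduced by Gács [21].

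*Decoder.* Put $r_b=25^br_0$, and let $B$ be the least nonnegative integer with $64r_B>L$. For $b=0,\dots,B-1$, perform the following stage.

1. Join two remaining defects whenever their distance is at most $6r_b$.
2. For each connected component of diameter at most $6r_b$, look for an error that is supported within distance $5r_b$ of the component and has exactly those defects.
3. If there is one, add it to $\hat w$ and delete the component.

Each search is a system of linear equations, so the running time is polynomial.

*Deterministic analysis.* Call $u\in F_b$ *isolated* if there is no $u'\in F_b$ with $r_b<d(u,u')\le12r_b$. Let $F_{b+1}$ be the set of points of $F_b$ that are not isolated.

We claim that before stage $b$, the error $w+\hat w$ is a sum of terms of two kinds:

- (a) defect-free errors, each supported within $8r_{b'}$ of a point of $F_{b'}$ for some $b'<b$;
- (b) one error $w_u$ for each $u\in F_b$, supported within $r_b$ of $u$.

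This holds for $b=0$. Assume it for $b$, and let $u$ be isolated. Its *group* consists of the points of $F_b$ within $r_b$ of $u$. The groups of two isolated points are equal or disjoint.

The sum of the terms (b) over the group lies within $2r_b$ of $u$, and its defects lie within $3r_b$ of $u$. All other defects are farther than $10r_b$ from $u$. So the defects of the group, if there are any, form one whole component of diameter at most $6r_b$. The error of the group is an admissible solution in step 2, so the decoder finds some solution. That solution lies within $8r_b$ of $u$. Together with the error of the group it forms a term of kind (a). A group without defects gives such a term directly. In both cases we reset the terms (b) of the group to zero.

Every other component contains a defect within $2r_b$ of some $u'\in F_{b+1}$. A correction applied to it lies within $(2+6+5)r_b\le r_{b+1}$ of $u'$, and we absorb it into $w_{u'}$. This proves the claim for $b+1$.

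By Lemma 8, the decoder can fail only if $F_B\ne\emptyset$, or if $F_b$ meets $W_{8r_b}$ for some $b<B$.

*Probability of failure.* Each $u\in F_b$ has a *certificate*, which is a set of $2^b$ distinct points of $F_0$ at distance less than $r_b/2$ from $u$. For $b=0$ it is $\{u\}$. For $u\in F_{b+1}$ it is the union of the certificates of $u$ and of a point $u'\in F_b$ with $r_b<d(u,u')\le12r_b$. These two sets are disjoint, and they lie at distance less than $12.5\,r_b=r_{b+1}/2$ from $u$.

Let $N_b$ be the largest number of certificates that this recursion can produce for a given $u$. Then $N_0=1$ and $N_{b+1}\le r_{b+1}^{D+1}N_b^2$. Hence

$$N_b\le\Gamma^{2^b},\qquad\Gamma=\prod_{b'\ge1}r_{b'}^{(D+1)2^{-b'}}<\infty.$$

By (12), $\Pr[u\in F_b]\le(\Gamma\beta p)^{2^b}$. The probability of a bit-flip failure is therefore at most

$$C_1\sum_{b\ge0}(8r_b)^{D+1}(\Gamma\beta p)^{2^b}+(T+1)L^D(\Gamma\beta p)^{2^B}. \tag{13}$$

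For $\Gamma\beta p\le\frac12$, the first term is at most

$$C_1\Gamma\beta p\sum_{b\ge0}(8r_b)^{D+1}2^{1-2^b}=\mathcal O(p).$$

In the second term, $2^B\ge25^{B/5}>(L/64r_0)^{1/5}$. This proves the bound with $\eta=1/5$.

### C. Minimum-weight decoder

Here we use cluster counting as in [1,22,23]. The decoder chooses a smallest set $\hat F$ of spacetime points such that some error $\hat w$, supported within $r_0$ of $\hat F$, has the observed defects.

Join points of $F_0\cup\hat F$ whose distance is at most $4r_0$. Errors attached to different components affect disjoint sets of the bits (11). So the part of $w+\hat w$ attached to each component has no defects. At least half of the points of each component belong to $F_0$. Otherwise we could replace the estimate on that component by the true error and obtain a smaller set $\hat F$.

If the decoder fails, some component carries a dangerous error. If this component has $s$ points, the error lies within $4r_0s$ of each of them. By Lemma 8, either $s>L/32r_0$ or the component meets $W_{4r_0s}$.

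The graph has bounded degree, so at most $\kappa^s$ connected sets of size $s$ contain a given point, where $\kappa$ is a constant. By (12), a given set of size $s$ has at least half of its points in $F_0$ with probability at most $2^s(\beta p)^{\lceil s/2\rceil}$. The probability of a bit-flip failure is therefore at most

$$C_1\sum_{s\ge1}(4r_0s)^{D+1}(2\kappa)^s(\beta p)^{\lceil s/2\rceil}+(T+1)L^D\sum_{s>L/32r_0}(2\kappa)^s(\beta p)^{s/2}. \tag{14}$$

For small $p$ the first term is $\mathcal O(p)$, and the second is at most $TL^D(Cp)^{\gamma L}$ for suitable $C$ and $\gamma$. This completes the proof of Theorem 7. ∎

## V. Conclusions

We have shown that a product state, measurements of the checks and a single-qubit readout suffice to store an unknown qubit in every translation-invariant topological CSS code on a two- or three-dimensional torus. This includes the Haah code, for which the question was posed in [3]. The analysis also accounts for the back-action of the measuring circuits. Below a constant noise strength the error is $\mathcal O(p)$ for large $L$, and it remains so for storage times exponential in $L^\eta$. This order in $p$ is optimal, since an error on the input qubit before the first round cannot be distinguished from a different input.

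The theorem concerns one unknown qubit per block, in the logical basis supplied by Lemma 1, with periodic boundary conditions and stochastic Pauli faults. We have not evaluated the constants. We do not know whether all logical qubits of these codes can be loaded at once with error $\mathcal O(p)$ each, or whether condition (P) can be dropped in four or more dimensions.
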